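\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Fx}{\overline{\mathscr{F}}_{\!x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gd}{Gd}
\DeclareMathOperator{\Dec}{Dec}
\numberwithin{equation}{section}

\begin{document}
\title[Sheaves on the analytic Milnor fiber]{Sheaves on the analytic Milnor fiber, and the full weight filtration on the nearby cohomology}
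\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise identified the singular cohomology of the analytic Milnor fiber with the weight zero part of the nearby cohomology. We extend this to all weights and to arbitrary singularities, both over the complex numbers and over local fields of equal or mixed characteristic. Each step of the weight filtration is the hypercohomology of a canonical complex of sheaves on the underlying topological space. In the complex case these complexes are defined over the integers, without using models, and we compute their integral cohomology on any strictly semi-stable model.
\end{abstract}

\maketitle

\section{Introduction}
Let $f:X\to\A^1$ be a morphism of complex varieties, and let $x$ be a closed point with $f(x)=0$. We write $\Fx$ for the analytic Milnor fiber of $f$ at $x$, viewed as a Berkovich space over a completed algebraic closure of $\C((t))$. If $f$ is flat with smooth generic fiber, Nicaise \cite[5.7]{Ni} proved that
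\begin{equation}\label{old}
H^i(\Fx,\Q)\cong W_0R^i\psi_f(\Q)_x .
\end{equation}

We construct a sequence of complexes of sheaves $\cW_0\to\cW_1\to\cW_2\to\cdots$ on the topological space $\Fx$, in which $\cW_0$ is the constant sheaf. Our first main result (Theorem \ref{main}) is that, with rational coefficients,
\begin{equation}\label{new}
\HH^i(\Fx,\cW_w)\cong W_wR^i\psi_f(\Q)_x\qquad\text{for all }i\text{ and }w .
\end{equation}
There is no hypothesis on the singularities of $X$ or of the generic fiber, and for quasi-projective $X$ the point $x$ may be replaced by any projective subvariety of the special fiber. The definition of $\cW_w$ involves neither models nor Hodge theory. The complex places of the completed residue fields form a space over $\Fx$, and the places with a choice of argument form a second space over the first. We filter the direct image of the constant sheaf by cohomological degree, counting the degree along the arguments twice.

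The second main result (Theorem \ref{integral}) computes these complexes with integer coefficients on any strictly semi-stable model. In weight zero it gives the integral cohomology of the dual complex, in accordance with \cite[4.10]{Ni}. The third (Theorem \ref{local}) is the $\ell$-adic form of (\ref{new}) over any non-archimedean local field. It again allows arbitrary singularities, and it does not assume that a semi-stable model exists. Over local fields we define $\cW_w$ through the system of all formal models, and we prove the result only with rational coefficients. We do not treat the Hodge filtration.

Formula (\ref{old}) is the local form of a theorem of Berkovich \cite{Be-limit}. Its analogs over local fields \cite{Be-tate} and for motives \cite{Ve} also concern weight zero. Tropical homology describes the higher weights of degenerations with a smooth tropical limit \cite{IKMZ}. The closest earlier result on Berkovich spaces seems to be that of Liu \cite{Liu}, who decomposed the individual de Rham cohomology sheaves of a smooth $p$-adic space by Frobenius weights; our use of alterations is similar to his. Betti cohomology over $\C((t))$ was constructed from logarithmic models in \cite{Be-complex,AT}. We use Deligne's d\'ecalage \cite{De}, A'Campo's model of the nearby fiber \cite{AC}, and the relation between the canonical and monodromy filtrations \cite{SZ}. Integral weight spectral sequences of varieties were studied in \cite{GS,GN,CG}, and our Lemma \ref{modif} is a localized form of their invariance.

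\bigskip

The paper is organized as follows. Section \ref{sec-prelim} fixes notation and states the results from Hodge theory that we use. In Section \ref{sec-def} we define the complexes $\cW_w$. Section \ref{sec-model} contains the integral comparison with a strictly semi-stable model. In Section \ref{sec-main} we show that the filtration splits rationally on the level of sheaves, and we deduce (\ref{new}). Section \ref{sec-local} treats local fields.

\section{Preliminaries}\label{sec-prelim}
\subsection{Some notation}
We fix a principal ideal domain $\Lambda$. Cohomology means sheaf cohomology. We freely use proper base change, and the continuity of cohomology for inverse limits of compact Hausdorff spaces.

Until Section \ref{sec-local}, $C$ is a completed algebraic closure of $\C((t))$, with compatible roots $t^{1/d}$. Let $R_d=\C\{t^{1/d}\}$ be the ring of convergent power series. The union $\bK$ of the fraction fields of the $R_d$ is algebraically closed and dense in $C$. For a $\bK$-variety $V$, we denote by $V^{an}$ the Berkovich space of $V\times_{\bK}C$. A point $x$ of $V^{an}$ is a point $s$ of $V$ with an absolute value on $\kappa(s)$ extending that of $\bK$. The completion of $\kappa(s)$ is $\mathscr H(x)$.

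\subsection{Strictly semi-stable models}\label{models}
Let $V$ be smooth and projective over $\bK$. A \emph{regular model} of $V$ is a regular flat projective $R_d$-scheme $Y$, for some $d$, such that $Y\times_{R_d}\bK=V$ and the reduced special fiber $E$ has strict normal crossings. We also view $Y$ as a complex manifold over a small disc. It is \emph{strictly semi-stable} if its special fiber is reduced. Morphisms of models may increase $d$. By \cite{KKMS}, strictly semi-stable models are cofinal among projective models, and any base change of such a model has a strictly semi-stable toroidal resolution.

By a \emph{pair} $(Y,E)$ we mean a regular model, or a smooth projective complex variety with a strict normal crossing divisor. Write $E=\sum E_i$ and $E_L=\bigcap_{i\in L}E_i$. A \emph{stratum} is a connected component of some $E_L$. A point $v$ of the cone complex $\Sigma_Y$ consists of a stratum $E_v$ and weights $v_i\geq0$, with $v_i>0$ if and only if $E_v\subset E_i$. For a model we omit the origin of $\Sigma_Y$, and $\Delta_Y\subset\Sigma_Y$ is the dual complex, defined by $v(t)=1$.

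Let $\mathscr M_y\subset\cO_{Y,y}$ be the monoid of germs that are invertible outside $E$. The real oriented blow-up $\varepsilon:\widetilde Y\to Y$ along $E$ is the space of couples $(y,\theta)$, where $\theta:\mathscr M_y\to S^1$ is a homomorphism with $\theta(g)=g(y)/|g(y)|$ for units $g$. We have
$$R^c\varepsilon_*\Lambda=\textstyle\bigwedge^c\big(\bigoplus_i\Lambda_{E_i}e_i\big)=\bigoplus_{|L|=c}\Lambda_{E_L}=:\Lambda_{E(c)} .$$
The Leray differential $d_2$ of $\varepsilon$ is a derivation, and with a suitable sign convention it sends $e_i$ to $c_1(\cO(E_i))$. For a model over $R_d$, we denote by $e$ the class of the circle-valued function $\theta(t^{1/d})$.

If $Y$ is strictly semi-stable, then $e=\sum e_i$. The equation $\theta(t^{1/d})=1$ defines a topological manifold $Y_+\subset\widetilde Y$, whose interior is the part of $Y$ where $t^{1/d}>0$ and whose boundary $E_+$ lies over $E$. So the direct image of $\Lambda$ under $E_+\to E$ is the complex of nearby cycles $R\psi\Lambda$. Multiplication by $e$ gives exact sequences on $E$:
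\begin{gather}
\cdots\to\Lambda_{E(c-1)}\to\Lambda_{E(c)}\to R^c\psi\Lambda\to0,\label{left}\\
0\to R^c\psi\Lambda\to\Lambda_{E(c+1)}\to\Lambda_{E(c+2)}\to\cdots.\label{right}
\end{gather}
\emph{Both sequences split on each stratum}: on $E_i$, contraction with the dual of $e_i$ is a contracting homotopy for $e\wedge$.

\subsection{Mixed Hodge structure on the nearby cohomology}\label{hodge}
Let $X$ be a quasi-projective complex variety, $f:X\to\A^1$ a morphism, and $Z\subset f^{-1}(0)$ a projective subvariety. The \emph{tube} $]Z[$ is the open set of points of $(X_{\bK})^{an}$ that specialize into $Z$. For $Z=\{x\}$ it is $\Fx$. The groups $\HH^i(Z,R\psi_f\Q)$ carry a mixed Hodge structure \cite[\S\S14--15]{NA}. We use the following facts; see \cite{St}, \cite[\S\S11.2, 12.1]{PS} and \cite[\S\S5.2--5.3]{Ni} for the first two.

\smallskip
(H1) On the special fiber of a strictly semi-stable model, $R\psi\C$ is represented by Steenbrink's filtered complex $(A^\bullet,M)$. We have $\tau_{\leq r}A^\bullet\subset M_rA^\bullet$ and
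$$\Gr^M_rA^\bullet\cong\bigoplus_{c,p\geq0,\ c-p=r}\C_{E(c+p+1)}[-c-p].$$
Up to signs, $\Gr^\tau_c\to\Gr^M_c$ is the first map of (\ref{right}), into the summand $p=0$. The connecting map $\Gr^M_r\to\Gr^M_{r-1}[1]$ is the sum of $e\wedge$, which raises $p$, and of a Gysin map, which lowers $c$.

(H2) The restrictions of $(A^\bullet,M)$ to the strata underlie rational mixed Hodge complexes, compatibly with restriction. Suppose that $X_{\bK}$ is smooth and projective, and take a strictly semi-stable model over a projective closure of $X$ in which $Z$ has inverse image $\bigcup_{i\in J}E_i$. Then the mixed Hodge structure on $\HH^i(Z,R\psi_f\Q)$ is that of the \v Cech complex of the $R\Gamma(E_L,A^\bullet)$, $\emptyset\neq L\subset J$, with the diagonal filtration.

(H3) Restriction to a closed subvariety of $X$ containing $Z$ is a morphism of mixed Hodge structures.

\section{The weight complexes of an analytic space}\label{sec-def}
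\subsection{Definitions}
A \emph{tower} is a diagram of proper maps of locally compact Hausdorff spaces
$$T^{\log}\xrightarrow{\ \nu\ }T^\flat\xrightarrow{\ \pi\ }T .$$
With $\Gd$ the Godement resolution, the complex $\cK=\pi_*\Gd(\nu_*\Gd\Lambda)$ represents $R(\pi\nu)_*\Lambda$. We filter it by $G_c\cK=\pi_*\Gd(\tau_{\leq c}\nu_*\Gd\Lambda)$.

\begin{definition}\label{def}
The complexes $\cW_w$ are the steps of the d\'ecalage $\Dec G$:
$$\cW_w^m=\{a\in G_{w-m}\cK^m\mid da\in G_{w-m-1}\cK^{m+1}\}.$$
The complex $\cE_w$ consists of the sheaves $R^b\pi_*R^c\nu_*\Lambda$ with $b+2c=w$, placed in degree $b+c$, with the Leray differential $d_2$.
\end{definition}

By \cite[II, 1.3.3--4]{De} there are natural distinguished triangles
\begin{equation}\label{tri}
\cW_{w-1}\to\cW_w\to\cE_w\to\cW_{w-1}[1].
\end{equation}
We have $\cW_{-1}=0$, and in any bounded range of degrees $\cW_w=\cK$ for large $w$. If $\pi\nu$ is surjective with connected fibers, then $\cW_0=\Lambda$. These complexes are functorial in the tower, and they commute with restriction to locally closed subsets of $T$.

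\begin{definition}
Let $T$ be open in $V^{an}$, with $V$ quasi-projective over $\bK$.

A point of $T^\flat$ is a couple $(x,\xi)$, where $x\in T$ and $\xi:\mathscr H(x)\to\PP^1(\C)$ is a place over $\C$ such that $\xi(g)=0$ whenever $|g|<1$.

A point of $T^{\log}$ is a triple $(x,\xi,\theta)$, where in addition $\theta:\mathscr H(x)^*\to S^1$ is a character with $\theta(t^{1/d})=1$ for all $d$, and with $\theta(g)=\xi(g)/|\xi(g)|$ whenever $\xi(g)\in\C^*$.

We use the coarsest topologies for which the projections are continuous and, for every invertible analytic function $g$ on an open $U\subset T$, the functions $\xi(g)$ and $\theta(g)$ are continuous over $U$.
\end{definition}

This diagram depends only on the analytic space $T$. The diagram of a closed analytic subspace is obtained by restriction, since invertible functions lift locally. So Proposition \ref{limit} below, applied to projective space, shows that it is a tower and that $\cW_0=\Lambda$.

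\subsection{The tower of a model}
For a pair $(Y,E)$, put $\Sigma_Y^\flat=\{(y,v)\in Y\times\Sigma_Y\mid y\in E_v\}$. Its points over $y$ are homomorphisms $\mathscr M_y\to\R_{\geq0}$, so it is functorial in the pair. We denote by $\cD_{w,Y}$ the complex $\cE_w$ of the tower
$$\widetilde Y\times_Y\Sigma_Y^\flat\to\Sigma^\flat_Y\to\Sigma_Y .$$
For a strictly semi-stable model, let $\Delta_Y^\flat$ be the part of $\Sigma^\flat_Y$ over $\Delta_Y$, and let $\Delta_Y^{\log}=E_+\times_E\Delta_Y^\flat$; this is A'Campo's space. We write $\cK_Y$, $\cW_{w,Y}$ and $\cE_{w,Y}$ for the complexes of the tower
$$\Delta_Y^{\log}\to\Delta_Y^\flat\to\Delta_Y .$$

Call a sheaf \emph{cellular} if it is constant along the open cells. The terms of $\cD_{w,Y}$ and $\cE_{w,Y}$ are cellular, with stalks $H^b(E_v,\Lambda_{E(c)})$ and $H^b(E_v,R^c\psi\Lambda)$ at $v$. Likewise, $(\cK_Y,G)$ is filtered quasi-isomorphic to the complex of cellular sheaves
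\begin{equation}\label{cell}
v\mapsto\Gamma\big(E_v,\Gd(R\psi\Lambda,\tau)\big).
\end{equation}

\begin{prop}\label{limit}
If $V$ is smooth and projective, then the diagram attached to $V^{an}$ is the inverse limit of the towers $\Delta_Y^{\log}\to\Delta_Y^\flat\to\Delta_Y$ of its strictly semi-stable models.
\end{prop}
\begin{proof}
The retractions $\rho_Y:V^{an}\to\Delta_Y$ induce a homeomorphism $V^{an}\cong\varprojlim\Delta_Y$. This is \cite[3.2]{BFJ} over each field $\C((t^{1/d}))$, and we pass to the limit over $d$.

A triple $(x,\xi,\theta)$ defines a point of $\Delta_Y^{\log}$: we take the center $y\in E(\C)$ of $\xi$, the point $\rho_Y(x)$, and the restriction of $\theta$ to $\mathscr M_y$. This is continuous, because in an affine chart with generators $g_j$ the center has coordinates $\xi(g_j)$, and locally $g_j$ or $g_j+1$ is invertible.

Conversely, take a compatible system $(y_Y,v_Y,\theta_Y)$. We argue as for Zariski--Riemann spaces \cite{FK}. Put $\cO=\varinjlim\cO_{Y,y_Y}$ and $\mathscr M=\varinjlim\mathscr M_{y_Y}$, using algebraic local rings. Every finitely generated ideal of $\cO$ containing a power of $t$ is principal, since we can blow it up. So each element of $\cO$ either divides a power of $t$, and then belongs to $\mathscr M$, or lies in $\mathfrak p=\bigcap_nt^n\cO$. Moreover, $\mathscr M$ is totally ordered by divisibility. Hence $\cO[1/t]$ is a local ring $\cO_{V,s}$ with group of units $\mathscr M^{gp}$, and $\cO/\mathfrak p$ is a $t$-adically separated valuation ring of $\kappa(s)$ with residue field $\C$.

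Its coarsening of rank one is a point $x$ of $V^{an}$, and the ring itself defines a place $\xi$ at $x$. The $v_Y$ define an order-preserving homomorphism on $\mathscr M$ with $v(t)=1$, which must be the valuation of $x$. The $\theta_Y$ define a character of $\cO_{V,s}^*$ that is trivial on $1+\mathfrak m_{\cO}$. It comes from a unique $\theta$, because $\kappa(s)$ is dense in $\mathscr H(x)$. The two constructions are inverse to each other, with or without $\theta$.

It remains to show that $\xi(g)$ and $\theta(g)$ are continuous on the inverse limit. Near $x$ we can write $g=g_0(1+h)$ with $g_0\in\cO_{V,s}^*$ and $|h|<1$, so we may replace $g$ by $g_0$. Either $g_0$ or its inverse lies in some $\mathscr M_{y_Y}$. Near the given point, both functions then come from continuous functions on the tower of $Y$.
\end{proof}

By continuity of cohomology, applied to the fibers, we obtain termwise
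\begin{equation}\label{colim}
\cE_w=\varinjlim_Y\rho_Y^{-1}\cE_{w,Y}.
\end{equation}

\section{Expression in terms of a strictly semi-stable model}\label{sec-model}
The terms of $\cE_{w,Y}$ grow when we change the model. We will show that their hypercohomology does not.

\subsection{Modifications}
Let $(Y,E)$ be a pair. Denote by $\mathcal P$ the full additive subcategory of $D^b(Y,\Lambda)$ formed by the finite sums of objects $\Lambda_S[-2j]$, with $S$ a compact connected complex submanifold. The following argument is familiar from the theory of parity sheaves; compare \cite{AR}.

\begin{lemma}\label{nak}
Let $P^\bullet$ be a bounded complex in the additive category $\mathcal P$. If the complex of modules $\mathcal H^n(P^\bullet)_y$, formed termwise, is exact for all $n$ and all $y\in Y$, then $P^\bullet$ is contractible.
\end{lemma}
\begin{proof}
Choose a summand $\Lambda_S[-2j]$ with $S$ maximal for inclusion, and a point $y\in S$ lying on none of the other submanifolds that occur. Then $\mathcal H^{2j}(P^\bullet)_y$ is a non-zero bounded exact complex of free modules. Since $\mathrm{End}(\Lambda_S)=\Lambda$, its matrices are the components of the differential between the copies of $\Lambda_S[-2j]$. This complex splits, so after a change of basis one of these components is the identity. Gaussian elimination removes two summands from $P^\bullet$ without changing its homotopy type. We conclude by induction.
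\end{proof}

\begin{lemma}\label{modif}
Let $g:(Y',E')\to(Y,E)$ be a projective morphism of pairs with $E'=g^{-1}(E)$, which is an isomorphism over $Y\setminus E$. Let $r:\Sigma_{Y'}\to\Sigma_Y$ be the induced map. Then $\cD_{w,Y}\to Rr_*\cD_{w,Y'}$ is an isomorphism.
\end{lemma}
\begin{proof}
By Hironaka's theorem there are morphisms $Y'''\to Y''\to Y'\to Y$ such that $Y''\to Y$ and $Y'''\to Y'$ are compositions of blow-ups, with smooth centers that lie in the divisor and have normal crossings with it. If these two compositions induce isomorphisms, then so do all three arrows. So we may assume that $g$ is a single such blow-up, with connected center $B$.

Fix $v\in\Sigma_Y$. Its fiber $r^{-1}(v)$ is a compact polyhedral complex. For each cell $\gamma$ of this fiber, with stratum $E'_\gamma$, place the object
$$Rg_*\big(\Lambda_{E'(c)}|_{E'_\gamma}\big)[-2c]$$
in position $\dim\gamma-c$. Place $\Lambda_{E(c)}|_{E_v}[-2c]$ in position $-1-c$. Pull-back, the cellular coboundary and the connecting maps $\Lambda_{E(c)}\to\Lambda_{E(c-1)}[2]$ of the canonical filtrations make these objects into a complex $P^\bullet$. Applying $\HH^w(Y,\cdot)$ termwise gives, up to a shift, the cone of the stalk at $v$ of our morphism. Each stratum of $Y'$ is a blow-up of a stratum of $Y$ along a smooth center, or a projective bundle over a submanifold of $B$. Hence $P^\bullet$ is a complex in $\mathcal P$, and it suffices to check the hypothesis of Lemma \ref{nak}.

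This is clear unless $y\in B\cap E_v$. Choose coordinates at $y$ with $E=\{z_1\cdots z_s=0\}$ and $B=\{z_i=0,\ i\in J\}$. Put $J_1=J\cap\{1,\ldots,s\}$, which is non-empty, and $J_2=J\setminus J_1$. Then $g^{-1}(y)=\PP(\C^J)$. A point of $\Sigma^\flat_{Y'}$ over $(y,v)$ gives some weight $\lambda$ to the exceptional divisor $E'_0$, and the weight $v_i-\lambda$ to $E'_i$ for $i\in J_1$. Here $0\leq\lambda\leq\mu:=\min_{i\in J_1}v_i$. For $\lambda<\mu$ the corresponding subset of $g^{-1}(y)$ is $\PP(\C^{J_2})$, independently of $\lambda$. So, if $\mu>0$, the cells $\{0\}$ and $]0,\mu[$ contribute an acyclic subcomplex. We are left with $\lambda=\mu$, where the subset is
$$\PP=\PP(\C^{J_0\cup J_2}),\qquad J_0=\{i\in J_1\mid v_i=\mu\}.$$

Put $n=|J_0|+|J_2|$ and let $h$ be the hyperplane class. Consider the Koszul complex $Q=\Lambda[h]\otimes\bigwedge(e_0,\ldots,e_s)$ with $de_0=-h$, $de_i=h$ for $i\in J_1$, and $de_i=0$ otherwise. The divisors $E'_i$ with $i\in J_0$ cut coordinate hyperplanes on $\PP$, and the others contain $\PP$. Therefore
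$$\textstyle\bigoplus_{b,c}H^b(\PP,\Lambda_{E'(c)})=Q/I,$$
where $I$ is spanned by the monomials of degree at least $n$ in the variables $h$ and $e_i$, $i\in J_0$, each counted with degree one.

Filter $I$ by the degree in the remaining variables. The graded pieces are sums of homogeneous parts of degree at least $n$ of $\Lambda[h]\otimes\bigwedge(e_i,\ i\in J_0)$. The cohomology of this last complex is the exterior algebra on the differences $e_i-e_j$, which lives in degrees less than $|J_0|\leq n$. So $I$ is acyclic. The cohomology of $Q/I$ is thus that of $Q$, namely the exterior algebra on the elements $e_i+e_0$ ($i\in J_1$) and $e_i$ ($1\leq i\leq s$, $i\notin J_1$). These are the pull-backs of the generators of $\bigoplus_c(\Lambda_{E(c)})_y$, as required.
\end{proof}

\subsection{Extension of the base ring}
\begin{lemma}\label{base}
Let $Y$ be a strictly semi-stable model over $R_d$, and let $Y_1$ be a strictly semi-stable toroidal resolution of $Y\times_{R_d}R_{d'}$, so that $\Delta_{Y_1}$ is a subdivision of $\Delta_Y$. Then $\cE_{w,Y}\to\cE_{w,Y_1}$ is a quasi-isomorphism.
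\end{lemma}
\begin{proof}
Fix $v\in\Delta_Y$. Let $S$ and $S_1$ be its strata in $Y$ and $Y_1$, and let $D$ and $D_1$ be the divisors cut on them by the components that do not contain them. Put $\cD(S,D)=\bigoplus_{b,c}H^b(S,\Lambda_{D(c)})$. This differential algebra is the stalk of $\bigoplus_w\cD_{w,S}$ at the origin. Choose a component $E_{i_0}\supset S$, and let $N$ be the lattice spanned by the other components containing $S$. Define $N_1$ similarly. The stalk at $v$ of our map, summed over $w$, is a morphism of differential algebras
$$\textstyle\cD(S,D)\otimes\bigwedge N\to\cD(S_1,D_1)\otimes\bigwedge N_1,$$
where $dm=c_1(\cO(m)|_S)$ for $m\in N$. It sends $m$ to $\overline m+\mathrm{div}(m)$, with $\overline m\in N_1$ and $\mathrm{div}(m)$ supported on $D_1$.

Now $N$ and $N_1$ are the lattices of linear parts of integral affine functions on the two open simplices containing $v$. The subdivision is unimodular, so $m\mapsto\overline m$ is surjective. Let $N_0$ be its kernel. By the description of orbits in a toric variety, $S_1\setminus D_1$ is the torus bundle over $S\setminus D$ attached to the line bundles $\cO(m)$, $m\in N_0$. For such $m$, $\mathrm{div}(m)$ is the divisor of the tautological section.

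Filter the source by the degree in a complement of $N_0$, and the target by the degree in $N_1$. We are reduced to proving that
$$\textstyle\cD(S,D)\otimes\bigwedge N_0\to\cD(S_1,D_1),\qquad m\mapsto\mathrm{div}(m),$$
is a quasi-isomorphism. This map is defined for every projective strict normal crossing compactification of the torus bundle over $S$, and any two of these are dominated by a third. By Lemma \ref{modif} we may therefore take for $S_1$ the fiber product of the bundles $\PP(\cO\oplus\cO(m))$, with $m$ running through a basis of $N_0$. Treating one factor at a time, we may assume that $N_0=\Z m$. Then $\cD(S_1,D_1)$ is free over $\cD(S,D)$ on $1$, $e_0$, $e_\infty$ and $de_\infty$, where $e_0$ and $e_\infty$ belong to the two sections, and $m$ maps to $e_0-e_\infty$. So the map is injective, and its cokernel is free on $e_\infty$ and $de_\infty$, hence acyclic.
\end{proof}

\subsection{The integral comparison}
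\begin{theorem}\label{integral}
Let $Y$ be a strictly semi-stable model of a smooth projective $\bK$-variety $V$. For every principal ideal domain $\Lambda$ and every $w$, the natural maps
$$\cW_{w,Y}\to R\rho_{Y*}\cW_w,\qquad\cE_{w,Y}\to R\rho_{Y*}\cE_w$$
are isomorphisms. In particular, if $T$ is the tube of $\bigcup_{i\in J}E_i$, then $\HH^*(T,\cE_w)$ is the cohomology of the finite complex with terms
$$H^{w-2c}(E_L,R^c\psi\Lambda)\quad\text{in degree }|L|-1+w-c\qquad(\emptyset\neq L\subset J,\ c\geq0).$$
\end{theorem}
\begin{proof}
For any regular model $Y$, define on $\Delta_Y$ the complex
$$\cE^+_{w,Y}=\bigoplus_{j\geq0}u_j\,\cD_{w-2j,Y},\qquad d(u_ja)=u_j\,da+u_{j-1}\,ea,$$
where the $u_j$ are symbols of degree zero and $u_{-1}=0$. It is functorial: a morphism of ramification index $n$ sends $e$ to $ne$, and we let it send $u_j$ to $n^ju_j$. If $Y$ is strictly semi-stable, the natural map $\cE^+_{w,Y}\to\cE_{w,Y}$ that kills the $u_j$ with $j>0$ is a quasi-isomorphism, because (\ref{left}) splits on each stratum.

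Let $Y'\to Y$ be a morphism of strictly semi-stable models, with $Y'$ defined over $R_{d'}$. Take $Y_1$ as in Lemma \ref{base}, and a regular model $Y_2$ over $R_{d'}$ dominating $Y'$ and $Y_1$. After direct image to $\Delta_Y$, the maps
$$\cE^+_{w,Y}\to\cE^+_{w,Y_1}\to\cE^+_{w,Y_2}\leftarrow\cE^+_{w,Y'}$$
are isomorphisms, by Lemmas \ref{base} and \ref{modif}. Hence $\cE_{w,Y}$ maps isomorphically to the derived direct image of $\cE_{w,Y'}$. We pass to the limit over $Y'$ on each fiber of $\rho_Y$, using (\ref{colim}). This gives the assertion for $\cE_w$, and the one for $\cW_w$ follows from (\ref{tri}).

Finally, $T=\rho_Y^{-1}(O_J)$, where $O_J$ is the union of the open stars of the vertices in $J$. The last assertion follows by taking the \v Cech complex of this cover.
\end{proof}

\section{The weight filtration on the nearby cohomology}\label{sec-main}
\subsection{Splitting over the rational numbers}
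In this subsection $\Lambda=\Q$.

\begin{lemma}\label{strict}
Let $Y$ be a strictly semi-stable model, and let $\mathcal F$ be a bounded complex of cellular sheaves on $\Delta_Y$ with finite-dimensional stalks. Then
$$\Hom(\mathcal F,\cW_{w,Y}[i])\to\Hom(\mathcal F,\cK_Y[i])$$
is injective for all $i$ and $w$, the morphisms being taken in the derived category. If $\mathcal F$ is the extension by zero of $\Q$ on $O_J$, the image is $W_w\HH^i(\bigcup_{j\in J}E_j,R\psi\Q)$.
\end{lemma}
\begin{proof}
Cellular sheaves are representations of the finite poset of cells. So $\mathcal F$ has a finite resolution by finite sums of constant sheaves on open stars, extended by zero. Extend scalars to $\C$. By (\ref{cell}), $R\Hom(\mathcal F,\cK_Y)$ is the total complex of a finite complex $(B_q)_q$, in which each $B_q$ is a sum of complexes $R\Gamma(S,A^\bullet)$ for strata $S$. The maps between the $B_q$ are rational linear combinations of restrictions. Likewise, $R\Hom(\mathcal F,\cW_{w,Y})$ is the total complex of the $(\Dec\tau)_wB_q$.

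We claim that $\Dec\tau\to\Dec M$ is a filtered quasi-isomorphism on $R\Gamma(S,A^\bullet)$. By (H1), the graded piece of index $w$ of $\Dec M$ is quasi-isomorphic to the total complex of the groups
$$H^{w-2c}(S,\C_{E(c+p+1)}),\qquad c,p\geq0 .$$
For fixed $c$ these groups form a resolution of $H^{w-2c}(S,R^c\psi\C)$, because (\ref{right}) splits on $S$. The latter groups form the corresponding graded piece of $\Dec\tau$. This proves the claim.

Let $\delta_r=\bigoplus_qM_{r+q}B_q$ be the diagonal filtration on the total complex. It follows directly from the definitions that $(\Dec\delta)_w=\bigoplus_q(\Dec M)_wB_q$. By (H2) and \cite[III, 8.1.15]{De}, the total complex with the filtration $\delta$ underlies a mixed Hodge complex. Its weight spectral sequence degenerates at $E_2$ \cite[III, 8.1.9]{De}, so that of $\Dec\delta$ degenerates at $E_1$. This is the asserted injectivity. The image in degree $i$ is $\delta_{w-i}H^i=W_wH^i$. For the last assertion we use the \v Cech resolution and (H2).
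\end{proof}

\begin{prop}\label{split}
If $V$ is quasi-projective over $\bK$, then there is an isomorphism $\cK\cong\bigoplus_w\cE_w$ in the derived category of $V^{an}$ under which $\cW_w$ corresponds to $\bigoplus_{j\leq w}\cE_j$.
\end{prop}
\begin{proof}
By restriction we may assume that $V=\PP^n$. We have $\cE_{w,Y}=0$ for $w>2n$, by the dimensions of the strata, so the filtration is finite. It suffices to show that the last map in (\ref{tri}) vanishes. By (\ref{colim}) and Theorem \ref{integral},
$$R\Hom(\cE_w,\cW_{w-1})=R\varprojlim_YR\Hom(\cE_{w,Y},\cW_{w-1,Y}).$$
The complexes on the right have finite-dimensional cohomology. A directed inverse system of finite-dimensional spaces is dual to a direct system, so it has no higher limits. It is therefore enough to show that $\cE_{w,Y}\to\cW_{w-1,Y}[1]$ vanishes for each $Y$. Its composition with $\cW_{w-1,Y}[1]\to\cK_Y[1]$ is zero, and Lemma \ref{strict} applies with $\mathcal F=\cE_{w,Y}$.
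\end{proof}

\subsection{Non-archimedean interpretation of all weights}
\begin{theorem}\label{main}
Let $X$ be a quasi-projective complex variety, $f:X\to\A^1$ any morphism, and $Z$ a projective subvariety of $f^{-1}(0)$.

(1) There are canonical isomorphisms $H^i(\,]Z[^{\log},\Lambda)\cong\HH^i(Z,R\psi_f\Lambda)$, and the $\Lambda$-modules $\HH^i(\,]Z[,\cW_w)$ are finitely generated.

(2) For $\Lambda=\Q$ and all $i,w$, these induce isomorphisms
$$\HH^i(\,]Z[,\cW_w)\cong W_w\HH^i(Z,R\psi_f\Q),\qquad\HH^i(\,]Z[,\cE_w)\cong\Gr^W_w\HH^i(Z,R\psi_f\Q).$$
\end{theorem}
\begin{proof}
Passing to a closure, we may assume that $f$ is projective.

(1) Let $V$ be a projective $\bK$-variety over $X_{\bK}$. It defines a family $V_{>0}$ of complex varieties over the small positive values of $t^{1/d}$. Let $T_V\subset V^{an}$ be the inverse image of $]Z[$, and put
$$\Psi(V)=\varinjlim_UR\Gamma(V_{>0}\times_XU,\Lambda),$$
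where $U$ runs through the open neighborhoods of $Z$ in $X(\C)$. Then $\Psi(X_{\bK})=R\Gamma(Z,R\psi_f\Lambda)$.

Suppose that $V$ is smooth, and let $Y\to X$ be a strictly semi-stable model of $V$ in which $Z$ has inverse image $\bigcup_{i\in J}E_i$. Let $Z_+$ and $U_+$ be the inverse images of $Z$ and $U$ in $Y_+$. We have maps, functorial in $Y$,
\begin{equation}\label{zigzag}
\Psi(V)\leftarrow\varinjlim_UR\Gamma(U_+,\Lambda)\to R\Gamma(Z_+,\Lambda)\to R\Gamma(O_J,\cK_Y)\to R\Gamma(T_V,\cK).
\end{equation}
All of them are quasi-isomorphisms. The first removes the boundary of a manifold, and the second holds by continuity. For the third we compare the \v Cech complexes of the covers indexed by $J$, using (\ref{cell}). The fourth is given by Theorem \ref{integral}.

The functors $\Psi(V)$, $R\Gamma(T_V,\cK)$ and $R\Gamma(T_V,\cW_w)$ satisfy descent for abstract blow-up squares. Indeed, the maps of spaces involved are proper, and the coefficients commute with restriction to open and closed subvarieties. Hence these functors satisfy descent for a finite cubical hyperresolution $V_\bullet\to X_{\bK}$ \cite{GNPP}. By induction on the indexing poset we choose compatible models $Y_\bullet$ as above. Applying (\ref{zigzag}) to them gives the required isomorphism. It is independent of the choices, and functorial in $X$, because models can be dominated and hyperresolutions of diagrams exist and can be compared \cite[I, \S\S2--3]{GNPP}. Finite generation follows by the same descent from Theorem \ref{integral}.

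(2) If $X_{\bK}$ is smooth, this follows from Theorem \ref{integral}, Lemma \ref{strict} and (H2). In general, write $X\subset\PP^n\times\A^1$ as the zero locus of a section $g$ of $\cO(a)^{\oplus s}$. For $m>0$, let $X_m$ be the subvariety of the total space of this bundle defined by
$$g=t^my,$$
where $y$ is the fiber coordinate. Its generic fiber is $\PP^n$, and it contains $X$ as the closed subvariety $y=0$. We claim that for large $m$ the restriction
\begin{equation}\label{res}
\HH^i(Z,R\psi_{X_m}\Q)\to\HH^i(Z,R\psi_X\Q)
\end{equation}
is bijective.

Fix semi-algebraic metrics, and let $U_\epsilon$ be the closed $\epsilon$-neighborhood of $Z$ in $\PP^n(\C)$. For $0<t\ll\epsilon\ll1$, the map (\ref{res}) is induced by the inclusion
$$U_\epsilon\cap\{g_t=0\}\subset U_\epsilon\cap\{|g_t|\leq\eta\},\qquad\eta=\epsilon t^m .$$
By Hardt's triviality theorem, there is a positive semi-algebraic function $\eta_0(\epsilon,t)$ such that this inclusion is a homotopy equivalence whenever $\eta<\eta_0(\epsilon,t)$. The functions $\eta_0(\epsilon,\cdot)$ satisfy polynomial equations of bounded degree, so their orders of vanishing at $t=0$ are bounded independently of $\epsilon$. Any $m$ above this bound proves the claim.

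By (H3), the map (\ref{res}) is an isomorphism of mixed Hodge structures. By (1), it is also the restriction map on $\HH^i(\cdot,\cK)$ between the two tubes of $Z$, which are locally closed subsets of $(\PP^n)^{an}$. By Proposition \ref{split}, it is the direct sum of the restriction maps on the $\HH^i(\cdot,\cE_w)$. So restriction is bijective on $\HH^i(\cdot,\cW_w)$ as well, and the theorem for $X$ follows from the theorem for $X_m$.
\end{proof}

Taking $Z=\{x\}$ and an affine neighborhood of $x$, we obtain (\ref{new}). Since $\cW_0=\Q$, the case $w=0$ gives back (\ref{old}). The next case also involves a single sheaf:
$$\Gr^W_1R^i\psi_f(\Q)_x\cong H^{i-1}(\Fx,R^1\pi_*\Q).$$

\section{Local fields}\label{sec-local}
Now let $K$ be a non-archimedean local field of any characteristic, with residue field $\mathbb F_q$, and let $\ell\nmid q$ be a prime. We denote by $C$ the completion of $K^a$, and analytic spaces are taken over $C$. We fix a lift $\Phi\in\mathrm{Aut}(K^a/K)$ of the geometric Frobenius.

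\subsection{The $\ell$-adic weight complexes}
Let $V$ be a projective $K^a$-variety. A \emph{domain} is a compact strictly analytic domain $A\subset V^{an}$. Its formal models $\fA$ form a directed system. Those that are open in the completion of a projective model of $V$, defined over a finite extension of $K$, are cofinal \cite{BL}, and we only use these. The complex $R\psi\Q_\ell$ on the geometric special fiber $\fA_s$ is functorial in the formal scheme $\fA$, and it computes the \'etale cohomology of $A$ \cite[I]{Be-van}.

Following (\ref{cell}) and (\ref{colim}), we define $G_c\cK$ on $V^{an}$ as the sheafification of
$$U\mapsto\varinjlim_{A\supset U}\ \varinjlim_{\fA}R\Gamma(\fA_s,\tau_{\leq c}R\psi\Q_\ell).$$
This is understood in the filtered derived $\infty$-category. We again put $\cW_w=(\Dec G)_w$. Then $\cW_0=\Q_\ell$, and we have the triangles (\ref{tri}). The terms of $\cE_w$ are the sheaves $\mathcal H^{b,c}$, $b+2c=w$, obtained in the same way from the groups $H^b(\fA_s,R^c\psi\Q_\ell)$. On an open subset of $V^{an}$, these objects depend only on the $C$-analytic space; the Frobenius is not used. If $\mu$ is the projection from the \'etale to the usual topology, then
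\begin{equation}\label{ladic}
\cK=\Q\otimes R\varprojlim_mR\mu_*(\Z/\ell^m).
\end{equation}

We need a uniform form of Huber's results on tubular neighborhoods \cite{Hu}.

\begin{lemma}\label{radius}
Let $I$ be a coherent ideal on a projective model $Y$ of $V$. There are $0<r_0<r_1<1$ with the following property. For every quasi-compact formal scheme $\mathfrak U$, \'etale over the completion of $Y$, and every $m$, the restriction maps between the groups
$$H^i_{\acute et}(\mathfrak U_\eta\cap\{|I|\leq r\},\Z/\ell^m)$$
are bijective when $r$ varies in $[0,r_0]$, and also when $r$ varies in $[r_1,1[$.
\end{lemma}
\begin{proof}
We may assume that $m=1$. By \cite[6.5]{dJ}, $V$ has proper hypercovers, truncated at any given level, whose connected components have strictly semi-stable models over $Y$ of the following kind. The ideal $I$ is either zero or invertible, and in the second case the horizontal part $H$ of its support defines a strictly semi-stable pair. The cohomological dimension is bounded. By cohomological descent, we may therefore assume that $Y$ is such a model, and that $I$ is invertible.

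The valuations of local equations of the components of $Y_s\cup H$ define a proper map $\rho$ from $\mathfrak U_\eta\setminus H^{an}$ to a finite polyhedral complex that depends only on $(Y,H)$. We have $-\log|I|=\phi\circ\rho$, where $\phi$ is proper and affine on each cell. Let $\gamma$ be an open cell, and cover the corresponding open stratum of $\mathfrak U_s$ by finitely many small affine open sets. This covers $\rho^{-1}(\gamma)$ by pieces $B\times\mathrm{trop}^{-1}(\gamma)$, whose intersections have the same form. Here $B$ is the generic fiber of a smooth lift of the open set, and $\mathrm{trop}$ is the valuation map of a torus of dimension $\dim\gamma$.

The cohomology of the product of $B$ with annuli does not depend on their radii. So the cohomology sheaves of $R\rho_*R\mu_*(\Z/\ell)$ are locally constant on each open cell. Those of its direct image under $\phi$ are then locally constant away from the finitely many values of $\phi$ at the vertices. This proves the lemma for $r>0$, with bounds independent of $\mathfrak U$. The case $r=0$ follows by continuity of \'etale cohomology \cite[\S4.3]{Be-et}.
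\end{proof}

\subsection{Purity}
Let a power of $\Phi$ act on a $\Q_\ell$-vector space. We call a vector \emph{pure of weight $w$} if it is killed by $P(\Phi^n)$, for some $n>0$ and some non-zero polynomial $P$ whose roots are Weil $q^n$-numbers of weight $w$. Each of our domains and models is stable under a power of $\Phi$.

\begin{lemma}\label{pure}
Let $\fA$ be a model of a domain that is a neighborhood of $x\in V^{an}$. Every class $a\in H^b(\fA_s,R^c\psi\Q_\ell)$ becomes pure of weight $b+2c$ on some model of a smaller neighborhood of $x$.
\end{lemma}
\begin{proof}
\emph{Case 1: $V$ is irreducible and $x$ lies over its generic point.} Let $\fA$ be open in the completion of a projective model $Y$. Since $x$ is an interior point of $\fA_\eta$, the closure $Z_x$ of its specialization in $Y_s$ is contained in $\fA_s$. Blow up $Z_x$ and apply \cite[6.5]{dJ}. We get an alteration $g:Y'\to Y$, with $Y'$ projective and strictly semi-stable, such that $g^{-1}(Z_x)$ is a union of components of the special fiber. Each of the finitely many points $x_j$ over $x$ specializes into one of these components, say $E_j$.

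The $\ell$-adic form of (\ref{right}) \cite[\S1]{Sa} splits on $E_j$. So $R^c\psi\Q_\ell|_{E_j}$ is a direct summand of a sum of constant sheaves $\Q_\ell(-c)$ on smooth projective strata. By the Weil conjectures, the pull-back of $a$ to $H^b(E_j,R^c\psi\Q_\ell)$ is pure of weight $b+2c$.

Choose a domain $A_0\subset\fA_\eta$ that is a neighborhood of $x$, over which $g$ is finite and flat, and such that $A_1=g^{-1}(A_0)$ is a disjoint union of domains contained in the tubes $]E_j[$. Then the pull-back of $a$ to a model $\fA_1$ of $A_1$ over $Y'$ is pure. By flattening \cite[II]{BL}, we may assume that $\fA_1$ is finite over a model $\fA_0\to\fA$ of $A_0$. Finite direct images are exact, so
$$H^b(\fA_{1,s},R^c\psi\Q_\ell)=H^b(\fA_{0,s},R^c\psi(g_*\Q_\ell)).$$
The trace makes $\Q_\ell$ a direct summand of $g_*\Q_\ell$ on $A_0$. Hence pull-back from $\fA_0$ to $\fA_1$ is injective, and $a$ is pure on $\fA_0$.

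\emph{Case 2: the general case.} Let $V'\subset V$ be the Zariski closure of the image of $x$. For a model $\fA$, write $\fA'\subset\fA$ for the closure of $V'$, and $I$ for its ideal. Admissible blow-ups of $\fA'$ extend to $\fA$. By Case 1 for $V'$, we may therefore shrink and blow up $\fA$ so that the restriction of $a$ to $\fA'$ is pure.

Let $h:\mathfrak B\to\fA$ be a model of $\fA_\eta\cap\{|I|\leq r\}$, for a small $r\in|C^*|$. This domain is still a neighborhood of $x$. By Lemma \ref{radius}, restriction gives an isomorphism $Rh_*R\psi_{\mathfrak B}\Q_\ell\cong R\psi_{\fA'}\Q_\ell$. The pull-back of $a$ to $\mathfrak B$ factors equivariantly through
$$H^b\big(\fA_s,\mathcal H^c(Rh_*R\psi_{\mathfrak B}\Q_\ell)\big)\cong H^b(\fA'_s,R^c\psi_{\fA'}\Q_\ell),$$
so it is pure.
\end{proof}

\begin{theorem}\label{local}
Let $X$ be a quasi-projective scheme over the ring of integers of $K$, and let $Z$ be a projective subscheme of its special fiber, with tube $]Z[$ over $C$. For all $i$ and $w$ there are canonical isomorphisms
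$$\HH^i(\,]Z[,\cW_w)\cong W_w\HH^i(Z_{\overline{\mathbb F}_q},R\psi\Q_\ell),\qquad\HH^i(\,]Z[,\cE_w)\cong\Gr^W_w\HH^i(Z_{\overline{\mathbb F}_q},R\psi\Q_\ell),$$
where $W_w$ is the part on which the eigenvalues of $\Phi$ have weight at most $w$.
\end{theorem}
\begin{proof}
We may assume that $X$ is projective, and we let $V$ be its reduced geometric generic fiber. Let $A$ be a domain. By Lemma \ref{pure}, $\mathcal H^{b,c}$ is also the sheaf associated with the subpresheaf of classes that are pure of weight $b+2c$ on some model. On a compact Hausdorff space, a presheaf and its sheafification have the same \v Cech cohomology. So every class in $H^*(A,\mathcal H^{b,c})$ is represented by a cocycle with pure components, on a finite cover by open sets that are stable under a power of $\Phi$. One polynomial kills all these components, so the class is pure of weight $b+2c$.

It follows that all classes in $\HH^*(A,\cE_w)$ are pure of weight $w$. By induction on $w$, the connecting maps in the long exact sequences of (\ref{tri}) on $A$ vanish, since their sources and targets have no weight in common. Hence $\HH^i(A,\cW_w)$ maps isomorphically onto the part of weight at most $w$ of $\HH^i(A,\cK)$.

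Let $I$ be the ideal of $Z$. The tube $]Z[$ is exhausted by the domains $A_r=\{|I|\leq r\}$, with $r\in|C^*|$ and $r<1$. Its \'etale cohomology with coefficients in $\Z/\ell^m$ is $\HH^*(Z_{\overline{\mathbb F}_q},R\psi(\Z/\ell^m))$, by \cite[II, 3.5]{Be-van}. By Lemma \ref{radius}, the same holds for $A_r$ when $r$ is close to $1$, uniformly in $m$. As $A_r$ is compact, (\ref{ladic}) now gives
$$\HH^i(A_r,\cK)=\varinjlim_{r'>r}H^i_{\acute et}(A_{r'},\Q_\ell)=\HH^i(Z_{\overline{\mathbb F}_q},R\psi\Q_\ell).$$
So the inverse system $\HH^i(A_r,\cW_w)$ is eventually constant, with value the $w$-th step of the weight filtration. Passing to the limit gives the first isomorphism, and the second follows from (\ref{tri}).
\end{proof}

\end{document}
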